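\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\PP}{\mathcal{P}}

\title{List colouring triangle free planar graphs with lists of size three and four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a triangle free planar graph, and let $X$ be a set of vertices such that no $5$-cycle of $G[X]$ is adjacent to a $4$-cycle of $G$. We prove that $G$ is colourable from any lists of size $3$ on $X$ and size $4$ elsewhere. The case in which $G[X]$ is bipartite was conjectured by Hu and Zhu. The case $X=V(G)$ says that triangle free planar graphs with no $4$-cycle adjacent to a $5$-cycle are $3$-choosable.
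\end{abstract}

\section{Introduction}

A \emph{list assignment} $L$ gives each vertex $v$ of a graph $G$ a set $L(v)$ of colours. The graph is \emph{$L$-colourable} if it has a proper colouring in which every vertex takes a colour from its list. It is \emph{$k$-choosable} if this holds whenever all lists have size $k$. We call two cycles \emph{adjacent} if they have exactly one edge in common.

Triangle free planar graphs are $3$-colourable \cite{Gro} and $4$-choosable \cite{KT}, but Voigt \cite{Voi} showed that they need not be $3$-choosable. They are $3$-choosable if they are bipartite, by a theorem of Alon and Tarsi \cite{AT}, or if they have no $4$-cycle, by a theorem of Thomassen \cite{Tho}. Dvo\v{r}\'ak, Lidick\'y and \v{S}krekovski \cite{DLS} extended the latter result to triangle free planar graphs in which no $4$-cycle is adjacent to a $4$-cycle or a $5$-cycle.

Hu and Zhu \cite{HZ} asked which vertices of a triangle free planar graph can do without a fourth colour.

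\begin{conjecture}[\cite{HZ}]\label{conj}
Let $G$ be a triangle free planar graph and let $X\subseteq V(G)$ induce a bipartite graph. If $|L(v)|=3$ for $v\in X$ and $|L(v)|=4$ for $v\notin X$, then $G$ is $L$-colourable.
\end{conjecture}

They proved this when $X$ is independent. Hartke, Li, Pappe, Soufan, Tian and Xiang \cite{HLP} recently proved it when every component of $G[X]$ is $K_1$ or $K_2$, and each $K_2$ is at distance at least $15$ from the other components. We prove the conjecture in a stronger form, which allows $G[X]$ to contain odd cycles, including $5$-cycles.

\begin{theorem}\label{main}
Let $G$ be a triangle free planar graph and let $X\subseteq V(G)$ be such that no $5$-cycle of $G[X]$ is adjacent to a $4$-cycle of $G$. If $|L(v)|=3$ for $v\in X$ and $|L(v)|=4$ for $v\notin X$, then $G$ is $L$-colourable.
\end{theorem}

Thus it suffices to give a fourth colour to one vertex of each $5$-cycle that is adjacent to a $4$-cycle. Taking $X=V(G)$ gives a common generalization of the theorems of \cite{AT}, \cite{Tho} and \cite{DLS} quoted above, none of which is used in the proof.

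\begin{corollary}
Every triangle free planar graph in which no $4$-cycle is adjacent to a $5$-cycle is $3$-choosable.
\end{corollary}

We do not know whether Theorem \ref{main} remains true when ``$4$-cycle of $G$'' is replaced by ``$4$-cycle of $G[X]$''.

We derive Theorem \ref{main} from an inequality for critical graphs. A graph with lists is \emph{critical} if it is not colourable but all its proper subgraphs are. Such a graph is connected, and $d(v)\ge |L(v)|$ for each of its vertices. A vertex or edge of a plane graph is \emph{outer} if it is incident with the infinite face, and \emph{inner} otherwise. The bounded faces are the \emph{inner faces}. For a connected plane graph $H$, we write $|F|$ for the length of the boundary walk of a face $F$, and $\ell(H)$ for that of the infinite face.

\begin{definition}
A \emph{target} is a triple $(G,X,L)$, where $G$ is a triangle free plane graph, $X\subseteq V(G)$, and $L$ is a list assignment such that, with $Y=V(G)-X$, the following hold.
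\begin{itemize}
\item $|L(v)|\le 3$ for $v\in X$ and $|L(v)|\le 4$ for $v\in Y$. A vertex for which the inequality is strict is called \emph{deficient}.
\item Every deficient vertex is outer.
\item No $5$-cycle of $G[X]$ is adjacent to a $4$-cycle of $G$.
\end{itemize}
The word \emph{pentagon} is reserved for the $5$-cycles of $G[X]$.
\end{definition}

\begin{definition}
The \emph{weight} of a vertex of a target is
\[
\lambda(v)=\begin{cases} 6-2|L(v)| & \text{if } v\in X,\\ \max\{0,\,7-2|L(v)|\} & \text{if } v\in Y.\end{cases}
\]
Let $H$ be a connected subgraph and let $\lambda(H)$ be the total weight of its vertices. For a pentagon $P$ of $H$, let $b_H(P)$ be the number of edges of $P$ that are outer in $H$. Put
\[
\gamma(H)=4+\ell(H)-\lambda(H),\qquad
\delta(H)=\max_{\PP}\sum_{P\in\PP}\frac{b_H(P)-3}{2},\qquad
\psi(H)=\gamma(H)-\delta(H),
\]
where $\PP$ ranges over the families, possibly empty, of vertex disjoint pentagons of $H$. A family attaining the maximum is \emph{optimal}.
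\end{definition}

\begin{theorem}\label{tech}
If $(G,X,L)$ is a critical target, then $\psi(G)\le -2$.
\end{theorem}

Since $(b-3)/2\le b/5$ for $b\le 5$, we have $\delta(H)\le\ell(H)/5$, and so
\begin{equation}\label{eq-triv}
\psi(H)\ge 4-\lambda(H).
\end{equation}
In Theorem \ref{main} all weights are $0$, so Theorem \ref{tech} shows that there is no critical subgraph. Hence Theorem \ref{tech} implies Theorem \ref{main}.

Allowing short lists on the infinite face is an idea of Thomassen \cite{Tho}, and the word target is taken from \cite{HZ}. Bounding a potential by extending coloured subgraphs is in the spirit of Kostochka and Yancey \cite{KY}. Lemma \ref{lem-cross} adapts the folding lemma of Klostermeyer and Zhang \cite{KZ}.

\section{Some properties of a minimum counterexample}

Let $(G,X,L)$ be a counterexample to Theorem \ref{tech} with $|V(G)|+|E(G)|$ minimum and, among these, with $|Y|$ minimum. Then $\psi(G)\ge -3/2$, and $G$ has more than one vertex. We write $b(P)$ for $b_G(P)$.

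\begin{lemma}\label{lem-one}
Let $H$ be a proper subgraph of $G$ and let $v\in V(H)$. If no vertex of $H-v$ is deficient, then every colouring of $v$ extends to $H$.
\end{lemma}
\begin{proof}
Draw $H$ with $v$ outer and reduce $L(v)$ to the given colour. The total weight is at most $5$, so by \eqref{eq-triv} and minimality there is no critical subgraph.
\end{proof}

The \emph{closure} of a connected subgraph $H$ is obtained by adding all vertices and edges of $G$ drawn in its inner faces. This does not change $\gamma$ and does not decrease $\delta$. We call $H$ \emph{closed} if it equals its closure. By Euler's formula,
\begin{equation}\label{eq-euler}
\gamma(H)=4|V(H)|-2|E(H)|-\lambda(H)-\sum_{F\text{ inner face of }H}(|F|-4).
\end{equation}

Let $S$ be a proper subset of $V(G)$ that contains an outer vertex and induces a connected subgraph. A \emph{step} from $S$ is the following operation. Take an $L$-colouring of $G[S]$, delete from the list of each other vertex the colours of its neighbours in $S$, and choose a subgraph $H'$ of $G-S$ that is critical for the reduced lists. As $G$ is critical, $H'$ has a neighbour in $S$. The set $S$ lies in the infinite face of $H'$. Hence $H'$ with the reduced lists is a target, and by minimality it satisfies Theorem \ref{tech}. The closure $H$ of $H'$ is disjoint from $S$, and we call it the \emph{piece} produced by the step.

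If $v\in V(H)$ has $k$ neighbours in $S$, write the increase in its weight as $2k-\beta(v)$, and call $\beta(v)$ the \emph{bonus} of $v$. By the definition of $\lambda$, we have $\beta(v)\ge0$, and
\begin{itemize}
\item $\beta(v)\ge 1$ if $k\ge1$ and $|L(v)|=4$;
\item $\beta(v)\ge 2$ if $v$ loses fewer than $k$ colours.
\end{itemize}
If there are $j$ edges between $S$ and $H$, then Theorem \ref{tech} for $H'$ gives, in terms of the original weights,
\begin{equation}\label{eq-step}
\gamma(H)-2j\le \delta(H)-2-\sum_{v\in V(H)}\beta(v).
\end{equation}

\begin{definition}
Let $T$ be a closed connected subgraph containing an outer vertex. Start with $S=V(T)$ and perform steps, adding the vertices of each piece to $S$, until $S=V(G)$. The resulting pieces $H_1,\dots,H_m$ form a \emph{decomposition from $T$}.
\begin{itemize}
\item Let $\beta$ be the sum of all bonuses, plus $2$ for each edge that has both ends in one of $T,H_1,\dots,H_m$ without belonging to it.
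\item An inner face of $G$ is \emph{mixed} if it is not an inner face of any of $T,H_1,\dots,H_m$.
\item Let $\PP$ be the union of optimal families of $H_1,\dots,H_m$. For a mixed face $F$, let $e(F)$ be the number of its edges that lie on members of $\PP$. Put
\[
r(F)=|F|-4-\frac{e(F)}2,\qquad N=\sum_{F\text{ mixed}}r(F)+\sum_{P\in\PP}\frac{3-b(P)}2 .
\]
\end{itemize}
If a cycle $K$ has a vertex strictly inside it, a \emph{decomposition inside $K$} is defined in the same way, starting with the set $S$ of vertices on or outside $K$. In that case only the edges and faces inside $K$ are taken into account.
\end{definition}

\begin{lemma}\label{lem-dec}
A decomposition from $T$ satisfies $\gamma(G)\le\gamma(T)-2m-\beta-N$. A decomposition inside $K$ satisfies $|K|-4\ge 2m+\beta+N$.
\end{lemma}
\begin{proof}
An edge of a pentagon of $H_i$ is outer in $H_i$ exactly when it is outer in $G$ or lies on a mixed face. Hence
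\begin{equation}\label{eq-N}
N=\sum_{F\text{ mixed}}(|F|-4)-\sum_i\delta(H_i).
\end{equation}
Let $c$ be the number of edges in none of $T,H_1,\dots,H_m$ or, in the second case, the number of edges inside $K$ in no $H_i$. Put
\[
\sigma=2c-\sum_i\gamma(H_i)+\sum_{F\text{ mixed}}(|F|-4).
\]
By \eqref{eq-step} and \eqref{eq-N}, $\sigma\ge 2m+\beta+N$. In the first case, \eqref{eq-euler} gives $\gamma(G)=\gamma(T)-\sigma$. In the second, \eqref{eq-euler} applied to the closure of $K$ gives $4+|K|=2|K|-\sigma$.
\end{proof}

We are free to choose the colouring of the initial set $S$. Call it \emph{wasteful at a vertex} $v\notin S$ if $v$ loses fewer colours than it has neighbours in $S$. Call it \emph{wasteful at an edge} of $G-S$ if this edge lies on a face meeting $S$ and its ends are left with disjoint lists. Such an edge is not in $H_1$, because it is not in the critical subgraph and lies in its infinite face. In both cases, either $m\ge2$ or the vertex or edge contributes at least $2$ to $\beta$. Therefore
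\begin{equation}\label{eq-waste}
2m+\beta\ge4\quad\text{if the first colouring is wasteful,}
\end{equation}
and this holds without counting the bonuses of the other vertices.

\begin{lemma}\label{lem-short}
The following hold in $G$, and also in every critical target with fewer vertices and no more edges.
\begin{enumerate}
\item[(a)] No cycle of length at most $5$ has a vertex inside it.
\item[(b)] If a $6$-cycle has a vertex inside it, then each of its edges lies on a $4$-cycle.
\item[(c)] No pentagon shares an edge with a $4$-cycle, and two inner $5$-faces share at most one edge.
\item[(d)] For a mixed face $F$, no two of the edges counted by $e(F)$ are consecutive on $F$. Moreover $r(F)\ge0$, and $r(F)\ge 1/2$ if $|F|\ge6$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use only criticality and Lemma \ref{lem-dec}, so the proof applies to the smaller targets as well. In a triangle free graph, if a $5$-cycle shares more than one edge with another cycle of length at most $5$, then they share two consecutive edges.

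First we prove (d) under the assumption that every member of $\PP$ bounds an inner face. Two consecutive edges counted by $e(F)$ would lie on the same member, and their common end would be an inner vertex of degree $2$. This is impossible, so $e(F)\le\lfloor|F|/2\rfloor$. A $4$-face cannot share exactly one edge with a pentagon, so $e(F)=0$ if $|F|=4$. This gives (d).

If (a) fails, take an offending cycle $K$ with minimal interior, and a decomposition inside $K$. The members of $\PP$ bound faces and have $b(P)=0$. Hence $N\ge0$ and $|K|-4\ge2$, a contradiction. This proves (a), and with it (d).

For a $6$-cycle $K$ with a vertex inside, Lemma \ref{lem-dec} gives $N=0$. So $\PP$ is empty and all mixed faces are $4$-faces, which proves (b).

If a pentagon shares an edge with a $4$-cycle, their union consists of three paths of lengths $2,2,3$ with common ends, contrary to (a). Two inner $5$-faces with more than one common edge give an inner vertex of degree $2$. This proves (c).
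\end{proof}

\begin{lemma}\label{lem-sub}
If $T$ is a connected subgraph containing an outer vertex, then $\psi(T)\ge\psi(G)$. If the closure of $T$ is not $G$, then $\psi(T)\ge\psi(G)+2>0$.
\end{lemma}
\begin{proof}
We may assume that $T$ is closed and $T\ne G$. A decomposition from $T$ then has $2m+\beta\ge2$. Add an optimal family of $T$ to $\PP$. As in \eqref{eq-N}, this replaces $N$ by $N-\delta(T)$. The members are still disjoint, so Lemma \ref{lem-short}(d) remains valid and $N-\delta(T)\ge-\delta(G)$. Now apply Lemma \ref{lem-dec}.
\end{proof}

\begin{lemma}\label{lem-basic}
Every list has at least two colours, every vertex of $Y$ lies on an inner $5$-face, and $G$ is $2$-connected.
\end{lemma}
\begin{proof}
A single vertex with at most one colour has $\psi\le0$, contrary to Lemma \ref{lem-sub}.

Suppose $v\in Y$ lies on no $5$-cycle. Move $v$ to $X$, deleting one of its colours if it has four. This gives a target that is not colourable, in which no weight has increased. By minimality a critical subgraph $T$ of it has $\psi(T)\le-2$, and the same holds with the original weights. By \eqref{eq-triv}, $T$ contains an outer vertex, contrary to Lemma \ref{lem-sub}. So $v$ lies on a $5$-cycle, which bounds an inner face by Lemma \ref{lem-short}(a).

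Suppose $v$ is a cut vertex. By Lemma \ref{lem-one} and criticality, each component of $G-v$ contains a deficient vertex. So $v$ is outer, and $G=G_1\cup G_2$, where $G_1,G_2$ are proper subgraphs meeting only in $v$, each in the infinite face of the other. Each colour of $v$ fails to extend to $G_1$ or to $G_2$.

If at most one colour of $v$ extends to $G_i$, then deleting one colour from $L(v)$ yields a critical subgraph of $G_i$ containing $v$. With the original weights it has $\psi\le0$, contrary to Lemma \ref{lem-sub}. Hence $|L(v)|=4$ and exactly two colours fail on each side. Reducing $L(v)$ to two colours raises $\lambda(v)$ from $0$ to $3$, so there are connected subgraphs $T_i\subseteq G_i$ containing $v$ with $\psi(T_i)\le1$. No pentagon contains $v$, so $\psi(T_1\cup T_2)\le\psi(T_1)+\psi(T_2)-4\le-2$. This again contradicts Lemma \ref{lem-sub}.
\end{proof}

The next lemma is proved in Section \ref{sec-pent}, using only Lemmas \ref{lem-one}--\ref{lem-basic}.

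\begin{lemma}\label{lem-pent}
Every pentagon $P$ has $b(P)\le2$.
\end{lemma}

It follows that $\delta(G)=0$ and $\gamma(G)\ge-1$. Also, every term in the definition of $N$ is nonnegative, and each member of $\PP$ contributes at least $1/2$.

\begin{lemma}\label{lem-N}
Consider a decomposition from $T$. If some mixed face has length at least $5$, then $N\ge1/2$. If $T$ meets a mixed face of length at least $6$, or two mixed faces of length $5$, then $N\ge3/2$.
\end{lemma}
\begin{proof}
Let $F$ be mixed with $|F|\ge5$. If $e(F)=0$, then $N\ge|F|-4$. Otherwise $\PP$ is nonempty and $N\ge r(F)+1/2$. If $F$ meets $T$, then $e(F)\le\lfloor(|F|-1)/2\rfloor$, because the members of $\PP$ avoid $T$; so $r(F)\ge1$ when $|F|\ge6$.

It remains to treat two mixed $5$-faces $F_1,F_2$ meeting $T$. Let $k(P)$ be the number of these two faces that share an edge with $P$. By Lemma \ref{lem-short}(c),
\begin{equation}\label{eq-two}
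N\ge 2-\frac12\sum_{P\in\PP,\ k(P)\ge1}\bigl(k(P)+b(P)-3\bigr).
\end{equation}
A summand is positive only if $k(P)=b(P)=2$, and then it equals $1$. If there were two such members $P,P'$, then each of the disjoint connected sets $P,P',T$ would touch $F_1$, $F_2$ and the infinite face. This would give a plane drawing of $K_{3,3}$. Hence $N\ge3/2$.
\end{proof}

Let $T$ be a path on at most three vertices, one of which is outer. Let $n(T)$ be the number of vertices outside $T$ that have four colours and a neighbour in $T$. The \emph{gain} of $T$ is
\[
g(T)=\min\Bigl\{2,\ n(T)+\sum_{F\text{ inner face meeting }T}(|F|-4)\Bigr\}.
\]

\begin{lemma}\label{lem-gain}
We have $g(T)\le\gamma(T)-1$. If $T$ has a wasteful colouring, then $g(T)\le\gamma(T)-3$, where the vertex at which it is wasteful, if any, is not counted in $n(T)$.
\end{lemma}
\begin{proof}
Take a decomposition from $T$. All inner faces meeting $T$ are mixed, so Lemma \ref{lem-N} gives $n(T)+N>g(T)-1$. Also $2m+\beta\ge2+n(T)$. As $\gamma$ is an integer, Lemma \ref{lem-dec} gives $-1\le\gamma(G)\le\gamma(T)-2-g(T)$. By \eqref{eq-waste}, a wasteful colouring improves this by $2$.
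\end{proof}

\begin{lemma}\label{lem-nbr}
If $|L(v)|=2$, then $v\in X$. Moreover, each neighbour $u$ of $v$ has $L(v)\subseteq L(u)$, and either $u\in X$ or $|L(u)|=4$.
\end{lemma}
\begin{proof}
We apply Lemma \ref{lem-gain} to single vertices. If $v\in Y$, then $\gamma(v)=1$ and $g(v)\ge1$ by Lemma \ref{lem-basic}. So $v\in X$ and $\gamma(v)=2$. Hence $v$ has no wasteful colouring, which gives $L(v)\subseteq L(u)$. If $u\in Y$ has three colours, then $\gamma(u)=3$, $g(u)\ge1$, and colouring $u$ outside $L(v)$ is wasteful at $v$. This is impossible.
\end{proof}

A \emph{pair} is an outer edge whose ends both have lists of size two. A pair $T$ has $\gamma(T)=2$, and so $g(T)\le1$.

We now turn to $4$-faces. Let $Q=psqt$ be an inner $4$-face such that $p\in X$, $L(p)\subseteq L(q)$, and either $q\in X$ or $|L(p)|=2$. To \emph{fold $q$ onto $p$} is to identify $q$ with $p$ across $Q$, keeping the name and list of $p$, and to merge the parallel edges at $s$ and at $t$. The resulting plane graph $G^*$ is not colourable. Fix a critical subgraph $H^*$ of $G^*$. It contains $p$, since $G$ is critical.

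Every $p$--$q$ path in $G-\{s,t\}$ forms, with one of $s,t$, a cycle that has the other inside. By Lemma \ref{lem-short}, the path has length at least $4$, and if its length is $4$ then it has no edge on a pentagon. Hence $G^*$ is simple and triangle free, and no pentagon of $G$ shares an edge with a $4$-cycle of $G^*$. The inner faces of $G^*$ are those of $G$ other than $Q$, so \eqref{eq-euler} gives $\gamma(G^*)=\gamma(G)+\lambda(q)\ge-1$. A $5$-cycle of $G^*$ is \emph{new} if it arises from a $p$--$q$ path in $G-\{s,t\}$. Every other $5$-cycle of $G^*$ arises from a $5$-cycle of $G$.

\begin{lemma}\label{lem-sep}
No path in $G^*-V(H^*)$ joins $s$ and $t$.
\end{lemma}
\begin{proof}
Such a path forms a cycle $Z$ of $G$ with $p$. The vertex $q$ lies on one side of $Z$, and the edges at $p$ other than $ps,pt$ lie on the other. Accordingly $H^*$ is the union of two graphs $H_q$ and $H_p$ that meet only in the identified vertex. The one inside $Z$ has no other deficient vertex, so it is trivial by Lemma \ref{lem-one} and the criticality of $H^*$. If this is $H_q$, then $H^*$ is a proper subgraph of $G$. If it is $H_p$, then $p$ is inner, so $L(p)=L(q)$, and again $H^*$ is a copy of a proper subgraph of $G$. Both are impossible.
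\end{proof}

We can now decompose $G^*$ from any closed connected subgraph that contains $p$ and an outer vertex. There are two kinds of step.
\begin{itemize}
\item If $V(H^*)\not\subseteq S$, colour $H^*[S\cap V(H^*)]$, reduce the lists along the edges of $H^*$, and choose the critical subgraph in $H^*-S$. Then \eqref{eq-step} holds, with $j$ and the bonuses computed in $G^*$.
\item If $V(H^*)\subseteq S$, colour $G[S\cup\{q\}]$, reduce the lists along the edges of $G$, and choose the critical subgraph in $G^*-S$. Compute the bonuses in $G$. By Lemma \ref{lem-sep}, the piece contains at most one of $s,t$, so at most one edge counted by $j$ is lost in passing to $G^*$. Hence \eqref{eq-step} holds in $G^*$ with the term $-2$ on the right omitted.
\end{itemize}
The proof of Lemma \ref{lem-dec} applies, with $m$ counting only the steps of the first kind. The pieces are subgraphs of $G$ and the mixed faces are faces of $G$, so Lemmas \ref{lem-short}(d) and \ref{lem-N} hold with the same proofs.

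\begin{lemma}\label{lem-new}
If $q\in X$, then $H^*$ contains a new $5$-cycle with all vertices in $X$.
\end{lemma}
\begin{proof}
Otherwise all pentagons of $H^*$ come from pentagons of $G$. So $H^*$ is a target, and $\psi(H^*)\le-2$ by minimality. By \eqref{eq-triv}, it contains an outer vertex. Decompose $G^*$ from the closure of $H^*$, and add an optimal family of $H^*$ to $\PP$, as in Lemma \ref{lem-sub}. This gives $\gamma(G^*)\le\psi(H^*)\le-2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-cross}
There is no inner $4$-face $psqt$ with all vertices in $X$ such that $L(p)\subseteq L(q)$ and $L(s)\subseteq L(t)$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem-new} to both diagonals. In $G[X]$ there are a $p$--$q$ path avoiding $s,t$ and an $s$--$t$ path avoiding $p,q$, each of length $5$. By planarity they have a common vertex. It cuts them into four subpaths, which form one closed walk with each edge of the face. Walks belonging to consecutive edges have opposite parities, and walks belonging to opposite edges have total length $12$. So one of the walks has odd length at most $5$. It is a pentagon sharing an edge with the face, contrary to Lemma \ref{lem-short}(c).
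\end{proof}

\begin{lemma}\label{lem-pairfold}
Suppose $q$ is folded onto $p$ across $psqt$, and $p$ is an end of a pair $T$.
\begin{enumerate}
\item[(a)] If $q\in Y$, then $|L(s)|\le3$, and every inner $5$-face meeting $T$ contains $q$.
\item[(b)] If $q\in X$ and $|L(s)|=4$, then $s$ lies inside every new $5$-cycle of $H^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Decompose $G^*$ from $T$. The first step is of the first kind, as $T$ is colourable. So $-1\le\gamma(G^*)\le 2-2-\beta-N$, that is, $\beta+N\le1$.

(a) A $5$-face through $q$ exists by Lemma \ref{lem-basic}. In $G^*$ it is mixed and meets $T$, so $N\ge1/2$. If $|L(s)|=4$, then $\beta\ge1$. If a second $5$-face meets $T$, then $N\ge3/2$. Both are impossible.

(b) Suppose $s$ lies outside a new $5$-cycle $K$ of $H^*$. When $p$ is moved to $Y$, the graph $H^*$ becomes a critical target. So by Lemma \ref{lem-short}(a) it has no vertex inside $K$. Delete the vertices inside $K$ from $G^*$, which does not change $\gamma$, and decompose the remaining graph from $T$. In steps of the second kind, colour the deleted vertices together with $S\cup\{q\}$. As before $\beta+N\le1$, and $s$ gives $\beta\ge1$.

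Now $K$ is a mixed face. Its two edges at $p$ are not counted by $e(K)$. If the other three were, they would lie on one pentagon $P$, and the remaining edges of $P$ and $K$ would form a $4$-cycle of $G^*$ sharing an edge with $P$. Thus $e(K)\le2$ and $r(K)\ge0$. Either $r(K)=1$ or $\PP$ is nonempty, so $N\ge1/2$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{tech}}

A decomposition from a single outer vertex gives $\gamma(G)\le2$, so $\lambda(G)>\ell(G)$. Hence some outer edge $uv$ has $\lambda(u)+\lambda(v)>2$. By Lemmas \ref{lem-basic} and \ref{lem-nbr}, every such edge is a pair.

Let $v_1v_2$ be a pair and let $F$ be its inner face. By Lemma \ref{lem-nbr} we may write $L(v_1)=L(v_2)=\{1,2\}$. Every neighbour of $v_1$ or $v_2$ has both colours in its list, and has four colours if it is in $Y$. Since $g(v_1v_2)\le1$, we have $|F|\le5$.

\bigskip\noindent
{\bf Case 1} $F=v_1v_2u_2u_1$ is a $4$-face.

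By Lemma \ref{lem-cross} and $g(v_1v_2)\le1$, exactly one of $u_1,u_2$ is in $Y$, say $u_1$. Then all inner faces meeting the pair are $4$-faces. Lemma \ref{lem-new}, applied to the fold of $u_2$ onto $v_1$, shows that $v_1$ has a neighbour other than $v_2,u_1$. So the face on the other side of $v_1u_1$ is an inner $4$-face $Q=v_1u_1wt$. As $d(u_1)\ge4$, we have $w\ne u_2$.

\medskip\noindent
{\bf Case 1(i)} $\{1,2\}\not\subseteq L(w)$, say $2\notin L(w)$.

Let $T=v_2v_1u_1$, so that $\gamma(T)=4$. Decompose $G$ from $T$, starting with colour $1$ on $v_1$ and colour $2$ on $v_2$ and $u_1$. This colouring is wasteful at both $u_2$ and $w$. Lemma \ref{lem-dec} gives $2m+\beta\le5$, which is possible only if $m=2$ and both $u_2$ and $w$ lie in $H_2$.

A path in $H_2$ between them forms a cycle $Z$ with $u_1$. The pair lies outside $Z$, and the edges at $u_1$ other than $u_1v_1,u_1u_2,u_1w$ lie inside. The piece $H_1$ is disjoint from $Z$. If it is inside $Z$, then it has no deficient vertex and its only neighbour in $T$ is $u_1$, contrary to Lemma \ref{lem-one}. If it is outside, then it has no neighbour of $u_1$. So it is also the first piece of a decomposition from $v_1v_2$. That decomposition has at least two pieces, since $u_1\notin V(H_1)$, and gives $\gamma(G)\le2-4$, a contradiction.

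\medskip\noindent
{\bf Case 1(ii)} $\{1,2\}\subseteq L(w)$.

Fold $w$ onto $v_1$ across $Q$. By Lemma \ref{lem-pairfold}(a), $w\in X$. By Lemmas \ref{lem-new} and \ref{lem-pairfold}(b), there is a $v_1$--$w$ path $B$ of length $5$ such that $u_1$ lies inside the cycle formed by $B$ and $t$. The edges $v_1t,v_1u_1,v_1v_2$ are consecutive at $v_1$ and the last is outer, so $B$ begins with $v_1v_2$.

Let $K$ be the $7$-cycle formed by $B$ and $u_1$. All edges at $u_1$ that are not on $K$ lie inside $K$. None of them is a chord of $K$, for a chord would split the interior into a $4$-face and a $5$-face, giving $d(u_1)=3$. In particular $u_2$ is inside $K$.

Choose $a\in L(u_1)-L(u_2)$. Colour the subgraph induced by the vertices on or outside $K$. There $u_1$ has only two neighbours, so we can recolour it from $\{1,2,a\}$. Its colour is then $a$ or the colour of $v_2$, so the colouring is wasteful at $u_2$. Lemma \ref{lem-dec} and \eqref{eq-waste} give $|K|-4\ge4$, a contradiction.

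\bigskip
Thus the inner face of every pair is a $5$-face. Write $F=v_1v_2zyx$. Since $g(v_1v_2)\le1$, all neighbours of the pair are in $X$, and all other inner faces meeting it are $4$-faces. If $F$ were a pentagon, then by Lemma \ref{lem-pent} one of $v_1x,v_2z$ would be an inner edge. It would lie on a $4$-face, contrary to Lemma \ref{lem-short}(c). So $y\in Y$, and $|L(y)|\ge3$ by Lemma \ref{lem-nbr}. We call $y$ the vertex \emph{opposite} the pair.

\bigskip\noindent
{\bf Case 2} For some pair, $|L(y)|=4$.

The face $F$ and the vertex $y$ give $g(z)=2$ if $z$ is outer. By Lemma \ref{lem-gain}, $z$ then has three colours and no colouring wasteful at $v_2$, which is absurd. So $z$ is inner, say $L(z)=\{1,2,3\}$. The face on the other side of $v_2z$ is an inner $4$-face $Q=v_2zwt$, where $t\in X$. Also $w\ne y$, as $d(z)\ge3$.

Let $T=v_1v_2z$. Then $\gamma(T)=4$, and $F$ and $y$ give $g(T)=2$. By Lemma \ref{lem-gain}, no colouring of $T$ is wasteful at $w$ or at the edge $tw$. Every colour of $z$ occurs in a colouring of $T$, so $\{1,2,3\}\subseteq L(w)$. Hence $w$ can be folded onto $v_2$, and Lemma \ref{lem-pairfold}(a), applied to $F$, shows that $w\in X$. Thus $L(w)=\{1,2,3\}$.

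By Lemma \ref{lem-cross}, $L(t)\not\subseteq L(z)$, so we may write $L(t)=\{1,2,4\}$. Colour $v_1,v_2,z$ with $1,2,1$. The reduced lists of $t$ and $w$ are $\{1,4\}$ and $\{2,3\}$. So the colouring is wasteful at $tw$, a contradiction.

\bigskip\noindent
{\bf Case 3} For every pair, $|L(y)|=3$.

Now the vertex opposite any pair is outer. Let $A$ be the $v_2$--$y$ path of the outer cycle that avoids $v_1$, and let $A'$ be the other $v_2$--$y$ path of that cycle. Choose the pair, and the names of its ends, so that the length $|A|$ is minimum.

By Lemma \ref{lem-nbr}, $|L(z)|=3$, so $\lambda(z)=0$ and $d(z)\ge3$. A curve through $F$ from the edge $v_1v_2$ to $y$ shows that $z\notin V(A')$. Let $T$ be the closure of the cycle formed by $A'$ and $yzv_2$. It has $F$ as a face, so it contains only two edges at $z$, and $T\ne G$. Let $\lambda_0$ be the total weight of the internal vertices of $A$. By Lemma \ref{lem-sub},
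\[
2\le\gamma(T)-\gamma(G)=2-|A|+\lambda_0 .
\]
Therefore
\[
\sum_{uv\in E(A)}\bigl(\lambda(u)+\lambda(v)\bigr)=2\lambda_0+3>2|A|,
\]
and some edge of $A$ is a pair. Its inner face lies outside $T$, so its opposite vertex lies on $A$. The subpath of $A$ from this vertex to the nearer end of that pair contradicts the choice of $A$.

This proves Theorem \ref{tech}, subject to Lemma \ref{lem-pent}.

\section{Proof of Lemma \ref{lem-pent}}\label{sec-pent}

By Lemmas \ref{lem-short} and \ref{lem-basic}, every pentagon bounds an inner face. A vertex incident with two outer edges of a pentagon has degree $2$, and so has a list of size two. If $b(P)=5$, then $G=P$ and $\psi(G)=-2$. So $b(P)\le4$ for every pentagon $P$.

Let $x\in X$ be an outer vertex with a neighbour $v$ such that $|L(v)|=2$. Either $\gamma(x)=2$, or $\gamma(x)=4$ and $x$ has a colouring wasteful at $v$. In both cases Lemma \ref{lem-dec} and \eqref{eq-waste} give a decomposition from $x$ such that
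\begin{equation}\label{eq-x}
\gamma(G)\le -N .
\end{equation}
All decompositions below are chosen in this way. Every inner face at $x$ is mixed, and no member of $\PP$ contains $x$.

\begin{claim}\label{clm-four}
No pentagon has four outer edges.
\end{claim}
\begin{proof}
Suppose the only inner edge of the pentagon $P=v_0v_1v_2v_3v_4$ is $v_0v_4$, and let $F$ be the face on its other side. Then $|F|\ge5$. Take a decomposition from $v_0$, and put
\[
\Delta=\delta(G)-\sum_{P'\in\PP}\frac{b(P')-3}2\ \ge0 .
\]
We have $r(P)=1$. Since $\psi(G)\ge-3/2$, inequality \eqref{eq-x} gives
\begin{equation}\label{eq-leaf}
\Delta+\sum_{F'\text{ mixed},\ F'\ne P}r(F')\le\frac12 .
\end{equation}
Another pentagon through $v_0$ with four outer edges would have its inner edge at $v_0$, and hence $r=1$. So there is none, and by symmetry there is none through $v_4$.

A member of $\PP$ can meet $P$ only in $v_4$. Add $P$ to $\PP$, removing the member $P'$ through $v_4$ if there is one. Comparing the new family with $\delta(G)$ shows that $\Delta\ge1/2$, and that $\Delta\ge1$ if $P'$ exists and $b(P')\le2$. By \eqref{eq-leaf}, $r(F)=0$, so $|F|=5$ and $e(F)=2$. The two edges counted by $e(F)$ cover all vertices of $F$ except $v_0$. So $P'$ exists, has an inner edge at $v_4$, and satisfies $b(P')=3$.

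Now take a decomposition from $v_4$. By symmetry, \eqref{eq-leaf} and $\Delta\ge1/2$ hold for it too. But $P'$ is now mixed with $e(P')\le1$, so $r(P')\ge1/2$, a contradiction.
\end{proof}

By Claim \ref{clm-four}, $\delta(G)=0$ and $\gamma(G)\ge-1$, so \eqref{eq-x} gives $N\le1$. All terms in the definition of $N$ are nonnegative, which is all that \eqref{eq-two} requires. Call a pentagon with exactly three outer edges an \emph{ear}, and call two faces \emph{neighbours} if they share an edge. It remains to show that there is no ear.

\begin{claim}\label{clm-ear}
Let $E$ be an ear, and let $F$ and $F_0$ be the faces across its two inner edges. Then $F$ and $F_0$ are distinct $5$-faces. Moreover, there is a family $\PP$ of disjoint pentagons, containing neither $E$ nor $F$, such that
\begin{equation}\label{eq-ear}
\sum_{P\in\PP,\ k(P)\ge1}\bigl(k(P)+b(P)-3\bigr)\ge2,
\end{equation}
where $k(P)$ is the number of neighbours of $P$ among $E,F$. In particular, some ear other than $E$ is a neighbour of $F$.
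\end{claim}
\begin{proof}
Each inner edge of $E$ has an end adjacent to a vertex of $E$ of degree $2$. Take a decomposition from such an end $x$ of the edge between $E$ and $F$. Then $e(E)\le1$, so $r(E)\ge1/2$. If $|F|\ge6$, then $e(F)\le\lfloor(|F|-1)/2\rfloor$ gives $r(F)\ge1$, contrary to $N\le1$. So $|F|=5$. Likewise $|F_0|=5$, and $F\ne F_0$ by Lemma \ref{lem-short}(c).

Inequality \eqref{eq-ear} follows from \eqref{eq-two} and $N\le1$. A member $P\ne F_0$ contributes at most $1$, with equality only if it is an ear and a neighbour of $F$. The face $F_0$ contributes at most $2$, with equality only under the same condition. This gives the last assertion.
\end{proof}

Suppose there is an ear. Let $D$ be the subgraph of the dual of $G$ formed by the duals of the inner edges of ears. By Claim \ref{clm-ear}, $D$ is simple and has minimum degree at least $2$. Every ear has degree $2$ in $D$, and every edge of $D$ has an ear as an end.

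No two vertices of $D$ are joined by three internally disjoint paths. Indeed, each path would contain an ear in its interior, and every ear is a neighbour of the infinite face, so the dual would contain a subdivision of $K_{3,3}$. Hence every block of $D$ is an edge or a cycle. An end block is therefore a cycle $Z$, all but at most one of whose vertices have degree $2$ in $D$.

\bigskip\noindent
{\bf Case 1} Two consecutive faces of $Z$ are ears.

By Claim \ref{clm-ear}, the next face of $Z$ is also an ear. So all faces of $Z$ are ears, and as $G$ is $2$-connected, they are all the inner faces of $G$. If there are $h$ of them, then $G$ has $3h$ outer edges and $h$ inner edges. Thus $G$ consists of a $3h$-cycle and one inner vertex $u$ joined to every third vertex of it.

If $h\ge4$, then the family in Claim \ref{clm-ear} has at most one member, since all ears contain $u$. That member has $k(P)\le1$, contrary to \eqref{eq-ear}.

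So $h=3$. Let $x_1,x_2,x_3$ be the neighbours of $u$. Then
\[
-1\le\gamma(G)=1-\lambda(x_1)-\lambda(x_2)-\lambda(x_3),
\]
so we may assume that $x_2$ and $x_3$ have three colours. Let $x_3aa'x_2$ be the outer path of length $3$ between them. Colour $x_2$ outside $L(a')$. Then colour greedily along the outer cycle through $x_1$, stopping before $x_3$. Finally colour $u,x_3,a,a'$ in this order. This is an $L$-colouring of $G$, a contradiction.

\bigskip\noindent
{\bf Case 2} Ears and other faces alternate on $Z$.

Let $F$ be a face of $Z$ that is not an ear and has degree $2$ in $D$. Let $F_0,E,F,E'$ be consecutive on $Z$, in either direction. In \eqref{eq-ear}, only $E'$ and $F_0$ can contribute, and each contributes at most $1$. So $F_0$ is a pentagon disjoint from $E'$, it is a neighbour of $F$, and $b(F_0)=2$.

Since $F_0$ is disjoint from $E'$, the cycle $Z$ has at least three faces that are not ears. We can therefore choose $F$ and $F_0$ so that both have degree $2$ in $D$. Applied to $F_0$ in both directions, the previous paragraph shows that $F_0$ is a neighbour of the two faces at distance $2$ from it on $Z$. It is also a neighbour of two ears. So $F_0$ has at least four inner edges, contrary to $b(F_0)=2$.

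Hence there is no ear, and Lemma \ref{lem-pent} is proved. \qed

\end{document}
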